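\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{\bfseries Linear Thresholds for Bipartite Spectral Tur\'an Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuang, Liu, Sun, Wang and Zeng proved that Nikiforov's spectral conjecture for $C_{2k+2}$ holds once the order $n$ is linear in $k$. We show that linear thresholds are a general feature of sparse bipartite graphs.

Let $F$ be a bipartite graph with a matching that covers a color class of size $k+1$, and suppose that the degrees in the other class are at most $\Delta$. For $0<\alpha<1$ and $n\ge(500\Delta/\alpha)^{2\Delta}|F|$, every $n$-vertex $F$-free graph of maximum $A_\alpha$-spectral radius contains $K_{k,n-k}$. Nothing is assumed about the Tur\'an number of $F$. If $F$ has $O(k)$ edges, the conclusion holds for $n\ge Ck$ uniformly in $0\le\alpha<1$, under a condition that is necessary up to a constant factor. We verify this condition for the $1$-subdivisions of all large multigraphs of bounded degree. Without the matching, the adjacency threshold under the same condition is $O(k^3)$, and this order is attained by trees.
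\end{abstract}

\section{Introduction}

The spectral Tur\'an problem asks for the $n$-vertex $F$-free graphs with the largest adjacency spectral radius $\lambda(G)$. More generally, one maximizes the largest eigenvalue $\rho_\alpha(G)$ of Nikiforov's matrix $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$~\cite{Nik17}. We call the maximizers \emph{$\alpha$-extremal}. The values $\alpha=0$ and $\alpha=1/2$ give the adjacency and signless Laplacian problems.

Let $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S^+_{n,k}$ be $S_{n,k}$ with one more edge. Nikiforov~\cite{Nik10} conjectured that $S^+_{n,k}$ is the only $0$-extremal graph for $C_{2k+2}$ when $k\ge2$ and $n$ is large. Cioab\u a, Desai and Tait~\cite{CDT} confirmed this for $n\ge k^{O(k)}$, and Li and Ning~\cite{LN} asked for the correct exponent of $k$. Kuang, Liu, Sun, Wang and Zeng~\cite{KLSWZ} showed that $n\ge C_\eps k$ suffices for large $k$ and $\alpha\le1-\eps$. Also in the linear range, Ning and Zhai~\cite{NZ} solved Nikiforov's problem on consecutive cycle lengths.

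For other bipartite graphs, the known results mostly fix $F$ and let $n$ grow. Examples are disjoint cycles~\cite{FZL} and intersecting even cycles~\cite{Desai}. The general theorem of Byrne, Desai and Tait~\cite{BDT} finds a spanning complete bipartite subgraph in the $0$-extremal graphs of families with linear Tur\'an number. Their theorem for $\alpha>0$ also allows graphs that become forests after one vertex is deleted, and it assumes that $S_{n,k}$ or $S^+_{n,k}$ is $0$-extremal. Hu, Lan and Liu~\cite{HLL} proved a related theorem for degree powers. These general results are stated for sufficiently large $n$, which suggests the following extension of the question of Li and Ning.

Throughout, $F$ is a bipartite graph without isolated vertices, and $(A,B)$ is a bipartition with $|A|=k+1\ge2$ as small as possible. Thus $K_{k,n-k}$ is $F$-free.

\begin{problem}\label{prob}
How large must $n$ be, in terms of $F$, for every $\alpha$-extremal $F$-free graph to contain $K_{k,n-k}$?
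\end{problem}

Let $\delta_A$ be the least degree of a vertex in $A$. For $n\ge|F|$, an $F$-free graph containing $K_{k,n-k}$ is the join of a $k$-vertex graph and a graph of maximum degree less than $\delta_A$.

We call $F$ \emph{matched} if it has a matching that covers $A$. By K\"onig's theorem, this says exactly that $S_{n,k}$ is $F$-free for all $n$. For such $F$, the conclusion in Problem~\ref{prob} places the maximum of $\rho_\alpha$ between $\rho_\alpha(S_{n,k})$ and $\rho_\alpha(S_{n,k})+\delta_A-1$. We call $F$ \emph{$\Delta$-bounded} if every vertex of $B$ has degree at most $\Delta$.

\begin{theorem}\label{thm:pos}
Let $\Delta\ge2$ and $0<\alpha<1$, and let $F$ be matched and $\Delta$-bounded. If
\[
n\ge(500\Delta/\alpha)^{2\Delta}|F|,
\]
then every $\alpha$-extremal $F$-free graph on $n$ vertices contains $K_{k,n-k}$.
\end{theorem}

The problem is trivial for $n<|F|$, so the range has the best possible order when $\alpha$ and $\Delta$ are fixed. The theorem covers grids, all regular bipartite graphs, $1$-subdivisions of cliques and $K_{s,t}$. For most of these even the order of $\ex(n,F)$ is unknown.

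At $\alpha=0$ some further hypothesis is needed. For example, there are $K_{3,3}$-free graphs with spectral radius of order $n^{2/3}$. Our second theorem shows that competitors without vertices of large degree are the only obstruction. Let $\lambda_\eps(n,F)$ be the maximum of $\lambda(G)$ over $n$-vertex $F$-free graphs with maximum degree at most $\eps n$. Call $F$ \emph{$\Delta$-sparse} if it is $\Delta$-bounded and $e(F)\le\Delta(k+1)$. This includes all $F$ of maximum degree at most $\Delta$.

\begin{theorem}\label{thm:all}
For every $\Delta\ge2$ there is $c>0$ such that for every $\eps>0$ there is $C$ with the following property. Let $F$ be $\Delta$-sparse, let $0\le\alpha<1$, and suppose that
\begin{equation}\label{eq:H}
\lambda_\eps(n,F)\le c\bigl(\alpha n+\sqrt{kn}\bigr).
\end{equation}
Then every $\alpha$-extremal $F$-free graph on $n$ vertices contains $K_{k,n-k}$ in each of the following cases:
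\begin{enumerate}
\item[(i)] $F$ is matched and $n\ge Ck$;
\item[(ii)] $\alpha=0$ and $n\ge Ck^3$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:H} is necessary up to the value of $c$. Indeed, the conclusion implies that every $F$-free graph satisfies $\lambda(G)\le\rho_\alpha(G)\le\alpha n+\sqrt{kn}+k+\Delta$. The exponent in (ii) is sharp by Proposition~\ref{prop:cubic}.

We prove \eqref{eq:H} for a large class of graphs, which may have many $4$-cycles and hence Tur\'an exponent $3/2$. The \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least two.

\begin{theorem}\label{thm:sub}
For every $\Delta\ge2$ there are $C$ and $k_0$ such that the following holds. Let $F$ have maximum degree at most $\Delta$ and $k\ge k_0$. Suppose that its $2$-core is empty or is the $1$-subdivision of a loopless multigraph. Then the conclusion of Theorem~\ref{thm:all} holds in cases {\rm(i)} and {\rm(ii)} without assuming \eqref{eq:H}.
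\end{theorem}

By Hall's theorem, the $1$-subdivision of a multigraph of minimum degree at least two is always matched.

In general we do not determine the edges inside the two parts of $K_{k,n-k}$. However, a single short path of vertices of degree two in $F$ is enough to determine them, and then Nikiforov's graphs reappear.

\begin{corollary}\label{cor:exact}
Let $F$ be matched, and let $F,n,\alpha$ satisfy the hypotheses of one of Theorems~\ref{thm:pos}--\ref{thm:sub}. Suppose that $F$ has a path $b_0a_1b_1a_2b_2$ with $a_1,a_2\in A$ in which $a_1,b_1,a_2$ have degree two in $F$. If some edge of $F$ lies in every maximum matching, then $S_{n,k}$ is the unique $\alpha$-extremal graph. Otherwise $S^+_{n,k}$ is the unique $\alpha$-extremal graph.
\end{corollary}

Here is the plan of the proofs. As in~\cite{KLSWZ}, we sum the Perron equations outside a set of hubs and finish by switching. The rooted path estimates used there are specific to cycles. We replace them by embedding lemmas which show that the edges outside the hubs cannot make up for missing hubs or missing edges to the hubs. For Theorem~\ref{thm:sub}, we embed $F$ using the reversible Markov chain defined by the Perron vector. This avoids passing to an almost regular subgraph, where the loss would be too large.

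Section~2 contains the spectral estimates, the embedding lemmas and the switching lemma. Theorems~\ref{thm:pos} and~\ref{thm:all} are proved in Section~3, and the remaining results in Section~4.

\section{Preliminaries}

Put $h=|F|$ and $\beta=1-\alpha$. We write $d_X(v)=|N(v)\cap X|$ and $e(X)=e(G[X])$. For a function $x$ on the vertices, $x(X)$ is its sum over $X$ and $x_X$ is its restriction to $X$. Norms are Euclidean. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. In Sections~2 and~3 we always have $n\ge5h$.

We use two standard bounds. The first is $\lambda(G)\le\sqrt{2e(G)}$. The second is that a $d$-degenerate graph of maximum degree at most $d'$ satisfies
\begin{equation}\label{eq:degen}
\lambda(G)\le2\sqrt{dd'}
\end{equation}
(see~\cite{Hayes}). To see this, write $A(G)=T+T^{\mathsf T}$, where $T$ has row sums at most $d$ and column sums at most $d'$.

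\subsection{$A_\alpha$-estimates for the deficit}

Let $G$ have $n$ vertices, and let $\rho=\rho_\alpha(G)$. Let $x$ be a nonnegative Perron vector with largest entry $1$, so that
\begin{equation}\label{eq:perron}
(\rho-\alpha d(u))x_u=\beta\,x(N(u))\qquad(u\in V(G)).
\end{equation}
For a set $L$ of $k-r$ vertices, where $r\ge0$, put $R=V(G)\setminus L$ and
\[
\Lambda=\sum_{v\in R}\bigl(k-x(N(v)\cap L)\bigr),\qquad I=\sum_{u\in R}d_R(u)x_u .
\]
We call $\Lambda$ the \emph{deficit}. Clearly
\begin{equation}\label{eq:def}
\Lambda\ge\sum_{v\in R}(k-d_L(v)),\qquad \Lambda\ge(k-x(L))(n-k)\ge r(n-k).
\end{equation}

Let $a_k=\alpha(n-1)+\beta(k-1)$. The quotient matrix of $S_{n,k}$ shows that $\rho_\alpha(S_{n,k})$ is the larger root of $(t-a_k)(t-\alpha k)=\beta^2k(n-k)$. Hence $\rho\ge\rho_\alpha(S_{n,k})$ implies
\begin{equation}\label{eq:comp}
\rho>\max\{a_k,\alpha k\},\qquad(\rho-a_k)(\rho-\alpha k)\ge\beta^2k(n-k).
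\end{equation}

\begin{lemma}\label{lem:deficit}
If $\rho\ge\rho_\alpha(S_{n,k})$, then $\beta\Lambda\le\beta kr+I$. If $\alpha=0$ and $\rho^2\ge k(n-k)$, then $\Lambda\le kr+I+k\sqrt{kn}$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:perron} over $R$ gives
\[
(\rho-\alpha k)\,x(R)\le\beta\bigl(k(n-k+r)-\Lambda\bigr)+I.
\]
At a vertex of weight $1$, \eqref{eq:perron} gives $\rho\le\alpha(n-1)+\beta(x(L)+x(R)-1)$, so $\beta x(R)\ge\rho-a_k$. In the first case the left side of the display is therefore at least $\beta k(n-k)$, by \eqref{eq:comp}. In the second case it is at least $\rho(\rho-k)\ge k(n-k)-k\sqrt{kn}$.
\end{proof}

\subsection{Rooted embedding lemmas}

In this subsection $F$ is $\Delta$-bounded. Fix $0<\eta\le1/(2\Delta)$, and call a vertex of $G$ a \emph{hub} if its degree is at least $(1-\eta)n$. Any $\Delta$ or fewer hubs have at least $n/2\ge h$ common neighbors. Thus the vertices of $B$ whose neighbors are all placed on hubs can be embedded greedily at the end. In particular, an $F$-free graph has at most $k$ hubs.

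The next lemma is a form of dependent random choice. Embedding in order of increasing codegree, with control from a sum of reciprocals, is an idea from Alon, Krivelevich and Sudakov~\cite{AKS} and Lee~\cite{Lee}.

\begin{lemma}\label{lem:embed}
Let $X,Y\subseteq V(G)$ be disjoint with $Y\ne\emptyset$, let $L\subseteq X$ consist of hubs, and let $w:X\to[0,\infty)$. Suppose that for each $v\in Y$ there is a random injection $\varphi_v:A\to N(v)\cap X$ such that
\[
\mathbb P\bigl(\varphi_v(a_1)=u_1,\dots,\varphi_v(a_i)=u_i\bigr)\le w(u_1)\cdots w(u_i)
\]
for all distinct $a_1,\dots,a_i\in A$ and all $u_1,\dots,u_i\in X$. If $\Delta h\,w(X\setminus L)\,w(X)^{\Delta-1}\le|Y|$, then $F\subseteq G$.
\end{lemma}

\begin{proof}
The case $i=1$ shows that $w(X)\ge1$. Choose $v\in Y$ uniformly and put $\varphi=\varphi_v$. For a tuple $J$ in $X$, let $c(J)$ be its number of common neighbors in $Y$. For $b\in B$, let $J_b$ be the image under $\varphi$ of the neighbors of $b$, in a fixed order. Then $c(J_b)\ge1$, and
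\[
\mathbb P(J_b=J)\le\frac{c(J)}{|Y|}\prod_{u\in J}w(u).
\]
Let $B'$ be the set of $b$ for which $J_b$ is not contained in $L$. Summing over the tuples with an entry outside $L$, we obtain
\[
\mathbb E\sum_{b\in B'}\frac1{c(J_b)}\le\frac{|B|\,\Delta\,w(X\setminus L)\,w(X)^{\Delta-1}}{|Y|}\le1.
\]
Fix an outcome for which the sum is at most $1$, and order $B'$ by increasing $c(J_b)$. The $i$th vertex has $c(J_b)\ge i$, so $B'$ embeds greedily into $Y$. The remaining vertices of $B$ have all their neighbors on hubs.
\end{proof}

Below we use that $m(m-1)\cdots(m-i+1)\ge(m/3)^i$ for $i\le m$.

\begin{lemma}\label{lem:few}
Let $G$ be $F$-free, and let $X\subseteq V(G)$ have size at most $Kk$. Then at most $\Delta(3K)^\Delta h$ vertices outside $X$ have more than $k$ neighbors in $X$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these vertices. Apply Lemma~\ref{lem:embed} with $L=\emptyset$, uniformly random injections, and $w\equiv3/(k+1)$.
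\end{proof}

\begin{lemma}\label{lem:rooted}
Let $0<\theta<1$ and $n\ge\Delta(9/\theta)^\Delta h$. Let $G$ be $F$-free, and let $L$ be its set of hubs. Then every $U\subseteq V(G)\setminus L$ satisfies
\[
e(U)\le\frac{\theta n}{k}\sum_{v\in U}\bigl(k+1-d_L(v)\bigr).
\]
\end{lemma}

\begin{proof}
Put $s_v=k+1-d_L(v)\ge1$. In a minimal counterexample $U$, every vertex has $d_U(v)>\theta ns_v/k$. Take a maximum cut $(U_1,U_2)$ of $G[U]$ with $|U_1|\ge|U_2|$. Each $v\in U_1$ has at least $\theta ns_v/(2k)\ge s_v$ neighbors in $U_2$. Choose $s_v$ of them uniformly, add $N(v)\cap L$, and let $\varphi_v$ be a uniform bijection from $A$ onto the resulting set.

Any $i$ given vertices of $U_2$ are all chosen with probability at most $(2k/(\theta n))^i$. So in Lemma~\ref{lem:embed} we may take $X=L\cup U_2$ and $Y=U_1$, with $w=3/(k+1)$ on $L$ and $w=6/(\theta n)$ on $U_2$. Since $w(X)\le9/\theta$ and $w(U_2)\le6|U_1|/(\theta n)$, that lemma gives $F\subseteq G$, a contradiction.
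\end{proof}

\subsection{$A_\alpha$-Rayleigh switching}

For a pair $uv$ put $\Phi(uv)=\alpha(x_u^2+x_v^2)+2\beta x_ux_v$. For every graph $G'$ on $V(G)$, the form $x^{\mathsf T}A_\alpha(G')x$ is the sum of $\Phi$ over $E(G')$.

\begin{lemma}\label{lem:switch}
Let $G$ be $\alpha$-extremal, where $\alpha<1$, and let $L$ be a set of at most $k$ vertices with $\Lambda\le n/50$. Then $|L|=k$ and $x_\ell\ge1/2$ for all $\ell\in L$. Further, let $t_v=k-d_L(v)$ and $Y=\{v\in R:t_v>0\}$. If
\begin{equation}\label{eq:switch}
\sum_{e\in E(G[R]),\ e\cap Y\ne\emptyset}\Phi(e)\le\frac18\sum_{v\in Y}t_v(\alpha+\beta x_v),
\end{equation}
then $Y=\emptyset$, so $G$ contains $K_{k,n-k}$.
\end{lemma}

\begin{proof}
By \eqref{eq:def}, we have $k-x(L)<1/2$ and $|Y|\le n/50$. This proves the first assertion and shows that $|R\setminus Y|\ge h$.

Obtain $G'$ by changing the neighborhood of every vertex of $Y$ to $L$. In a copy of $F$ in $G'$, the vertices of $Y$ could be replaced by unused vertices of $R\setminus Y$, giving a copy in $G$. Hence $G'$ is $F$-free.

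Each new edge $v\ell$ has $\Phi(v\ell)\ge(\alpha+\beta x_v)/4$. By \eqref{eq:switch},
\[
x^{\mathsf T}\bigl(A_\alpha(G')-A_\alpha(G)\bigr)x\ge\frac18\sum_{v\in Y}t_v(\alpha+\beta x_v)\ge0 .
\]
Extremality forces equality. Thus $x$ vanishes on $Y$ and is an eigenvector of $A_\alpha(G')$. A vertex of $Y$ would violate \eqref{eq:perron} in $G'$, because $\beta x(L)>0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:pos} and~\ref{thm:all}}

In both proofs $G$ is $\alpha$-extremal and $L$ is its set of hubs. We use $x,\rho,r,R,\Lambda,I$ as in Section~2.1.

\begin{proof}[\bf Proof of Theorem~\ref{thm:pos}]
Take $\eta=1/(2\Delta)$, $\gamma=\alpha/(4\Delta)$ and $\theta=\gamma^2/600$. The hypothesis on $n$ gives $n\ge\Delta(9/\theta)^\Delta h$. By Lemma~\ref{lem:rooted} and \eqref{eq:def},
\begin{equation}\label{eq:eR}
e(R)\le2\theta n^2\qquad\text{and}\qquad e(R)\le\frac{\theta n}{k}(\Lambda+n).
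\end{equation}
Since $F$ is matched, $\rho\ge\rho_\alpha(S_{n,k})\ge\alpha(n-1)$.

\begin{claim}\label{cl:small}
Every $u\in R$ satisfies $x_u\le3\beta k/(\gamma^2n)$.
\end{claim}

\begin{proof}
For $u\in R$ we have $\rho-\alpha d(u)\ge\alpha(\eta n-1)\ge\gamma n$. Hence
\begin{equation}\label{eq:xu}
\gamma nx_u\le\beta\bigl(k+x(N(u)\cap R)\bigr).
\end{equation}
By \eqref{eq:eR}, $\lambda(G[R])\le2\sqrt\theta\,n\le\gamma n/2$. Taking norms in \eqref{eq:xu} gives $\|x_R\|\le2k/(\gamma\sqrt n)$, and so $x(R)\le2k/\gamma$. Substituting this into \eqref{eq:xu} proves the claim.
\end{proof}

Claim~\ref{cl:small} and \eqref{eq:eR} give $I\le\beta(\Lambda+n)/100$. Also $kr\le\Lambda/4$ by \eqref{eq:def}. Lemma~\ref{lem:deficit} now yields $\Lambda\le n/50$. Thus $|L|=k$, and it remains to check \eqref{eq:switch}.

No vertex of $R$ has $\delta_A$ neighbors in $R\setminus Y$. Otherwise we could place a vertex of $A$ of least degree there, place the rest of $A$ on $L$, and embed $B$ in $R\setminus Y$. Moreover $\delta_A\le\Delta h/k\le\theta n/k$. Together with Lemma~\ref{lem:rooted} for $U=Y$, this shows that at most $3(\theta n/k)\sum_{v\in Y}t_v$ edges of $G[R]$ meet $Y$. Each of them has $\Phi\le18k^2/(\gamma^4n^2)$ by Claim~\ref{cl:small}. The left side of \eqref{eq:switch} is therefore at most
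\[
\frac{k}{\gamma^2n}\sum_{v\in Y}t_v\le\frac\alpha8\sum_{v\in Y}t_v .
\]
Lemma~\ref{lem:switch} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:all}]
Decreasing $\eps$ preserves \eqref{eq:H}, so we may choose
\[
1/C\ll\alpha_0\ll\eps\le c\ll\eta\ll1/\Delta .
\]
The constants in $O(\cdot)$ depend only on $\Delta$, and those in $O_\eps(\cdot)$ depend also on $\eps$. As $F$ is $\Delta$-sparse, $h\le4\Delta k$. By Theorem~\ref{thm:pos}, we may assume that $\alpha\le\alpha_0$.

In case (i) we use \eqref{eq:comp}, and in case (ii) we compare $G$ with $K_{k,n-k}$. In both cases we get
\begin{equation}\label{eq:low}
\rho-\alpha(n-1)\ge\beta^2k(n-k)/\rho,\qquad\text{and hence}\qquad\alpha n+\sqrt{kn}\le3\rho .
\end{equation}

Let $M=\{u:d(u)>\eps n\}$, so that $L\subseteq M$. If $M$ had a subset $X$ of size $\lceil4k/\eps\rceil$, then Lemma~\ref{lem:few} would give $\eps n|X|\le kn+O_\eps(k^2)$, which is false. Thus $|M|<4k/\eps$. By the same lemma, all but $O_\eps(k)$ vertices have at most $k$ neighbors in $M$. Consequently
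\begin{equation}\label{eq:dM}
\sum_{v\in X}d_M(v)\le k|X|+ckn\quad(X\subseteq V(G)),\qquad\sum_vd_M(v)^2\le4k^2n.
\end{equation}
By \eqref{eq:H}, we also have $\rho\le\alpha n+\lambda_\eps(n,F)+\sqrt{2|M|n}\le c\eps n/4$. Hence $|M|\le ckn/\rho$.

\begin{claim}\label{cl:stab}
We have $x(V(G))=O(\sqrt{kn})$, and $x_u\le d(u)/n+O(c)$ for every $u$. Moreover,
\[
\sum_{\ell\in L}d(\ell)\ge(1-2\eta^4)kn,\qquad r\le2\eta^4k,\qquad\lambda(G[R])=O(\eta^2)\rho .
\]
\end{claim}

\begin{proof}
Let $U=V(G)\setminus M$, and put $y_v=x(N(v)\cap M)\le d_M(v)$ for $v\in U$. Let $T$ be the principal submatrix of $A_\alpha(G)$ on $U$. Then $\rho x_U=Tx_U+\beta y$, and
\[
\|T\|\le\alpha\eps n+\lambda_\eps(n,F)\le6c\rho .
\]
By \eqref{eq:dM}, we get $\rho\|x_U\|\le4k\sqrt n$ and then $\|\rho x_U-\beta y\|\le24ck\sqrt n$. The Cauchy--Schwarz inequality and the bound on $|M|$ give
\[
\rho\,x(X)\le y(X\cap U)+25ckn\qquad(X\subseteq V(G)).
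\]
Taking $X=V(G)$ proves the first assertion. Taking $X=N(u)$ and using \eqref{eq:perron}, \eqref{eq:low} and \eqref{eq:dM}, we obtain
\[
x_u\le\frac{y(N(u)\cap U)}{kn}+O(c)\le\frac{d(u)}n+O(c).
\]

At a vertex of weight $1$ this shows that $\sum_{w\in M}x_wd(w)\ge y(U)\ge(1-O(c))kn$. On the other hand, $\sum_{w\in M}d(w)\le(1+c)kn$ by \eqref{eq:dM}. Every $w\notin L$ has $x_w\le1-\eta/2$. Therefore
\[
\sum_{w\in M\setminus L}d(w)=O(c/\eta)kn\le\eta^4kn.
\]
The bounds on $\sum_{\ell}d(\ell)$ and on $r$ follow. Finally, $\lambda(G[R])\le\lambda_\eps(n,F)+\sqrt{2\eta^4kn}=O(\eta^2)\rho$.
\end{proof}

Put $\xi=1/(16\Delta^3)$. Call $v\in R$ \emph{attached} if it misses at most $\xi|L|$ hubs, and let $Z$ be the set of the other vertices of $R$. Claim~\ref{cl:stab} and \eqref{eq:def} give
\begin{equation}\label{eq:Z}
|Z|=O(\eta^4)n,\qquad k|Z|=O(\Lambda).
\end{equation}

\begin{claim}\label{cl:stars}
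The graph $G[R]$ does not contain $2r+1$ disjoint stars, each with $2\Delta$ attached leaves.
\end{claim}

\begin{proof}
Suppose that such stars exist. At least half of the vertices of $A$ have degree at most $2\Delta$, and each of these shares a neighbor with fewer than $2\Delta^2$ other vertices. Since $r\le2\eta^4k$, we can choose a set $A_0$ of $r+1$ such vertices with pairwise disjoint neighborhoods. Let $A_1$ consist of the vertices of $A\setminus A_0$ that share a neighbor with a vertex of $A_0$. Then $|A_1|\le2\Delta^2(r+1)$.

Call a hub \emph{good} if it misses at most $4\Delta\xi(2r+1)$ of the leaves. By averaging, at least half of the hubs are good. If $\xi|L|<1$, then all hubs are good. If $\xi|L|\ge1$, then $|A_1|\le|L|/2$. In either case there is a bijection $A\setminus A_0\to L$ that maps $A_1$ to good hubs.

Fix $a\in A_0$, and consider the images of the vertices that share a neighbor with $a$. At most $2\Delta^2\cdot4\Delta\xi(2r+1)=r+\frac12$ stars have a leaf that misses one of these images. So at least $r+1$ stars are suitable for $a$. Assign distinct suitable stars to the vertices of $A_0$. Map each $a\in A_0$ to the center of its star, and map its neighbors to leaves. The remaining vertices of $B$ have all their neighbors on hubs. Thus $F\subseteq G$, a contradiction.
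\end{proof}

Let $P$ be the vertex set of a maximal family of disjoint stars of this kind, and let $Z'=Z\setminus P$. Then $|P|\le2r(2\Delta+1)$, and every vertex of $R\setminus P$ has fewer than $2\Delta$ attached neighbors outside $P$. By \eqref{eq:Z}, every vertex of $R\setminus P$ has degree $O(\eta^4)n$. Claim~\ref{cl:stab} therefore gives
\begin{equation}\label{eq:light}
x_u=O(\eta^4)\qquad(u\in R\setminus P).
\end{equation}
Also, $\rho_\alpha(G[Z'])\le\alpha|Z|+\lambda(G[R])=O(\eta^2)\rho$, and each $z\in Z'$ has $O(k)$ neighbors outside $Z'$. Multiplying \eqref{eq:perron} by $x_z$ and summing over $Z'$ gives $\rho\|x_{Z'}\|^2\le O(\eta^2)\rho\|x_{Z'}\|^2+O(k)x(Z')$. Hence
\begin{equation}\label{eq:ZZ}
\rho\|x_{Z'}\|^2=O(k)x(Z'),\qquad\sum_{e\in E(G[Z'])}\Phi(e)=O(\eta^2k)x(Z').
\end{equation}

\begin{claim}\label{cl:I}
$I\le(1-\eta/3)\Lambda+O\bigl((r+1)\sqrt{kn}\bigr)$.
\end{claim}

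\begin{proof}
Apply Lemma~\ref{lem:few} to $L\cup P$, which has at most $2k$ vertices. All but $O(k)$ vertices $v\in R$ satisfy $d_P(v)\le k-d_L(v)$. Since $P$ contains no hub,
\[
\sum_{u\in P}d_R(u)x_u\le(1-\eta/2)\sum_{v\in R}d_P(v)\le(1-\eta/2)\Lambda+O(kr).
\]

For $u\in R\setminus P$ we have $d_R(u)\le|P|+2\Delta+d_{Z'}(u)$. The first two terms contribute $O((r+1)\sqrt{kn})$ to $I$ by Claim~\ref{cl:stab}. For the third term, the attached vertices $u$ contribute $O(\eta^4)|Z'|$ by \eqref{eq:light}, because each vertex of $Z'$ has fewer than $2\Delta$ such neighbors. Finally, \eqref{eq:ZZ} implies $\|x_{Z'}\|=O(k/\rho)\sqrt{|Z'|}$, so
\[
\sum_{u\in Z'}d_{Z'}(u)x_u\le\lambda(G[R])\sqrt{|Z'|}\,\|x_{Z'}\|=O(\eta^2)k|Z'|.
\]
By \eqref{eq:Z}, the last two contributions are $O(\eta^2)\Lambda$.
\end{proof}

We combine Claim~\ref{cl:I} with Lemma~\ref{lem:deficit}, using $\beta\ge1-\alpha_0$. In case (i) we get $\eta\Lambda=O((r+1)\sqrt{kn})$. As $r\le\Lambda/(n-k)$ and $n\ge Ck$, this gives $\Lambda\le n/50$. In case (ii) we get $\eta\Lambda=O(k\sqrt{kn})$, and $n\ge Ck^3$ again gives $\Lambda\le n/50$. Thus $r=0$, $P=\emptyset$ and $Z'=Z\subseteq Y$.

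It remains to check \eqref{eq:switch}. Every $z\in Z$ has $t_z>\xi k$, so by \eqref{eq:ZZ} the edges inside $Z$ contribute $O(\eta^2)\sum_{z\in Z}t_zx_z$. Every other edge of $G[R]$ meeting $Y$ can be charged to an end $v\in Y$ whose other end is attached. Each $v$ is charged fewer than $2\Delta$ times, and each charge is $O(\eta^4)(\alpha+\beta x_v)$ by \eqref{eq:light}. So \eqref{eq:switch} holds, and Lemma~\ref{lem:switch} completes the proof.
\end{proof}

\section{Applications}

We first verify \eqref{eq:H} in two ways. We then identify the extremal graphs and show that the cubic bound is sharp.

\subsection{Subdivisions}

Theorem~\ref{thm:sub} follows from Theorem~\ref{thm:all} and the next proposition. The use of light pairs and local density comes from Conlon and Lee~\cite{CL}. The greedy embedding into a bi-dense set is the method of Graham, R\"odl and Ruci\'nski~\cite{GRR}.

\begin{proposition}\label{prop:sub}
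For all $\Delta\ge2$ and $0<c<1$ there are $\eps>0$ and $k_0$ such that every $F$ as in Theorem~\ref{thm:sub} satisfies $\lambda_\eps(n,F)\le c\sqrt{kn}$ for all $n$.
\end{proposition}

\begin{proof}
Put $b=c^2/(16\Delta)$, and choose $1/k_0,\eps\ll s\ll b,1/\Delta$. Suppose that an $n$-vertex $F$-free graph has maximum degree at most $\eps n$ and spectral radius greater than $c\sqrt{kn}$. Repeatedly delete vertices of degree less than $h$. By \eqref{eq:degen} and $h\le4\Delta k$, this lowers the spectral radius by at most $2\sqrt{h\eps n}\le c\sqrt{kn}/2$. So some component $G$ of what remains has minimum degree at least $h$, and $\lambda=\lambda(G)$ satisfies $\lambda^2\ge bhn$.

Any copy of the $2$-core of $F$ in $G$ extends greedily to a copy of $F$. We may thus assume that the $2$-core is the $1$-subdivision of a multigraph $\Gamma$ of maximum degree at most $\Delta$. Our aim is to embed it.

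Let $x$ be the positive unit Perron vector of $A(G)$. Put $\pi(u)=x_u^2$, and put $p(u,v)=x_v/(\lambda x_u)$ for $uv\in E(G)$. This Markov chain is reversible with respect to $\pi$, and $p(u,v)p(v,u)=\lambda^{-2}$ on edges. Let $q(u,v)=p(u,v)$ if $uv$ is an edge with $p(u,v),p(v,u)\le s/h$, and let $q(u,v)=0$ otherwise. If $p(v,u)>s/h$, then $p(u,v)<h/(s\lambda^2)$. By reversibility,
\[
\sum_{u,v}\pi(u)\bigl(p(u,v)-q(u,v)\bigr)\le2\eps n\cdot\frac h{s\lambda^2}\le\frac18 .
\]
Hence the set
\[
V_0=\Bigl\{u:\ \pi(u)\ge\frac1{4n},\ \sum_vq(u,v)\ge\frac12\Bigr\}
\]
has $\pi(V_0)\ge1/2$. For $u\in V_0$ we have $\pi(u)\le2\sum_v\pi(v)q(v,u)\le2s/h$. For $u,w\in V_0$ define
\[
K(u,w)=\sum_v\frac{q(u,v)q(w,v)}{\pi(v)}=\sum_v\frac{q(u,v)q(v,w)}{\pi(w)} .
\]
Each nonzero term comes from a common neighbor of $u$ and $w$, and equals $1/(\lambda^2x_ux_w)\le4/(bh)$. Put $\tau=1/(1024\Delta^2)$ and $\kappa=\tau b/4$. Let $\mathcal E$ be the symmetric relation $\{(u,w)\in V_0^2:K(u,w)\ge\tau\}$.

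\begin{claim}\label{cl:local}
If $\mu$ is a probability measure on $V_0$ with $\mu\le\pi/(8s)$, then $(\mu\times\mu)(\mathcal E)\ge\kappa$.
\end{claim}

\begin{proof}
Call a pair \emph{light} if it has fewer than $h$ common neighbors. Let $\nu$ be a probability measure with all atoms at most $1/(2h)$. We first show that the light pairs have $\nu\times\nu$-measure at least $1/(32\Delta^2)=32\tau$.

Suppose not. Discard the vertices whose light partners have measure more than $1/(4\Delta)$. They have total measure less than $1/8$. Now place the vertices of $\Gamma$ one by one on the remaining vertices, so that no edge of $\Gamma$ falls on a light pair. This is possible because at each step the excluded measure is less than $1/8+1/2+1/4$. The subdivision vertices can then be added greedily, a contradiction.

Let $g(v)=\sum_u\mu(u)q(u,v)/\pi(v)$. Since $\sum_v\pi(v)g(v)\ge1/2$, we have $\sum_{g(v)\ge1/4}\pi(v)g(v)^2\ge1/16$. If $g(v)\ge1/4$, then the probability measure
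\[
\nu_v(u)=\frac{\mu(u)q(u,v)}{\pi(v)g(v)}=\frac{\mu(u)}{\pi(u)}\cdot\frac{q(v,u)}{g(v)}
\]
has atoms at most $1/(2h)$. Therefore
\[
\sum_{(u,w)\text{ light}}\mu(u)\mu(w)K(u,w)\ge32\tau\sum_{g(v)\ge1/4}\pi(v)g(v)^2\ge2\tau .
\]
Pairs outside $\mathcal E$ contribute at most $\tau$, and $K\le4/b$ on light pairs. The claim follows.
\end{proof}

Put $\sigma=\kappa/4$, $\omega=\sigma^\Delta/(2\Delta)$ and $m=\lfloor2/\kappa\rfloor+1$. The \emph{density} of a pair of sets $(X,Y)$ is $(\pi\times\pi)(\mathcal E\cap(X\times Y))/(\pi(X)\pi(Y))$. Call $U\subseteq V_0$ \emph{bi-dense} if any two subsets of $U$, each of measure at least $\omega\pi(U)$, have density at least $\sigma$.

\begin{claim}\label{cl:bidense}
There is a bi-dense set $U$ with $\pi(U)\ge(\omega/2)^m$.
\end{claim}

\begin{proof}
Suppose not, and start with $U_1=V_0$. For $i\le m$, choose $X_i,Y_i\subseteq U_i$ of measure at least $\omega\pi(U_i)$ and density less than $\sigma$. Let $U_{i+1}$ be the set of $u\in Y_i$ for which $(\{u\},X_i)$ has density at most $2\sigma$. Then $\pi(U_{i+1})\ge\omega\pi(U_i)/2$. So the process runs for $m$ steps, and $\pi(X_i)\ge(\omega/2)^m$ for every $i$.

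Let $\mu$ be the average of the measures $\pi(\cdot\mid X_i)$. Then $\mu\le(2/\omega)^m\pi\le\pi/(8s)$, while $(\mu\times\mu)(\mathcal E)\le1/m+2\sigma<\kappa$. This contradicts Claim~\ref{cl:local}.
\end{proof}

We embed the vertices of $\Gamma$ into $U$ one at a time. A subdivision vertex is embedded as soon as both of its neighbors have been. For an unembedded $y\in V(\Gamma)$, let $C_y$ be the set of vertices of $U$ that are $\mathcal E$-related to the images of all its embedded neighbors. If there are $i$ such neighbors, we maintain $\pi(C_y)\ge\sigma^i\pi(U)$.

Let $y$ be the next vertex, and let $S$ be the set of vertices used so far. For each unembedded neighbor $y'$ of $y$, the vertices of $U$ with density less than $\sigma$ to $C_{y'}$ have measure less than $\omega\pi(U)$. Excluding them leaves measure at least $\sigma^\Delta\pi(U)/2$ in $C_y$. We also exclude $S\cap U$, which has measure at most $2s$.

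Let $u$ be the image of an embedded neighbor of $y$, and let $K_S(u,w)$ be the part of $K(u,w)$ that comes from $v\in S$. Then
\[
\sum_w\pi(w)K_S(u,w)\le\sum_{v\in S}q(u,v)\le s.
\]
Hence the vertices $w$ with $K_S(u,w)>\tau/2$ have measure at most $2s/\tau$. We exclude these for each such $u$.

As $s$ is small, some $w\in C_y$ remains, and we map $y$ to $w$. It has at least $\tau bh/8\ge\Delta$ common neighbors outside $S$ with each such $u$. So the at most $\Delta$ subdivision vertices now due can be embedded, and the invariant is preserved. In the end we obtain the $2$-core of $F$, a contradiction.
\end{proof}

\subsection{From Tur\'an bounds to linear thresholds}

Condition \eqref{eq:H} also follows from an ordinary Tur\'an bound with exponent below $3/2$.

\begin{proposition}\label{prop:turan}
For all $K\ge1$, $0<\delta\le1/2$ and $c>0$ there is $\eps>0$ with the following property. If $\ex(m,F)\le Kkm(m/k)^{1/2-\delta}$ for all $m\ge k$, then $\lambda_\eps(n,F)\le c\sqrt{kn}$ for all $n$.
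\end{proposition}

\begin{proof}
Let $G$ be $F$-free with $n$ vertices and maximum degree at most $\eps n$. For $i\ge0$ put $m_i=2^ik$ and $d_i=Kk\,2^{(i+1)(1/2-\delta)}$. Order the vertices by decreasing degree, and let $W_i$ consist of the first $\min\{m_i,n\}$ of them. Put $W_{-1}=\emptyset$.

A subgraph on $m$ vertices whose edges all meet $W_i$ has at most $4md_i$ edges. This is immediate if $m\le2m_i$. Otherwise, split its vertices outside $W_i$ into at most $2m/m_i$ groups of size at most $m_i$, and apply the hypothesis to each group together with $W_i$.

Let $G_i$ consist of the edges that meet $W_i$ but not $W_{i-1}$. By the preceding bound, $G_i$ is $8d_i$-degenerate and has maximum degree at most $\min\{\eps n,16nd_i/m_i\}$. By \eqref{eq:degen},
\[
\lambda(G)\le\sum_i\lambda(G_i)\le O(K)\sqrt{kn}\sum_{i\ge0}\min\bigl\{\sqrt\eps\,2^{i/4},2^{-\delta i}\bigr\}.
\]
The last sum tends to zero with $\eps$.
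\end{proof}

For example, Verstra\"ete~\cite{Ver} proved that $\ex(m,C_{2k+2})\le8km^{1+1/(k+1)}$. For $k\ge2$ this gives the hypothesis with $K=16$ and $\delta=1/6$. Corollary~\ref{cor:exact} then recovers the main theorem of~\cite{KLSWZ}, with one absolute constant for all $k\ge2$ and all $0\le\alpha<1$.

\subsection{Exact extremal graphs}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let $G$ be $\alpha$-extremal. By Section~3, it contains $K_{k,n-k}$ with parts $L$ and $R$, and $x_\ell\ge1/2$ on $L$. Since $\delta_A\le2$, the edges of $G[R]$ form a matching. The set $(A\setminus\{a_1,a_2\})\cup\{b_1\}$ is independent and has size $k$, and deleting it from $F$ leaves only the edges $b_0a_1$ and $a_2b_2$. Hence $e(R)\le1$ and $G\subseteq S^+_{n,k}$.

If $S^+_{n,k}$ is $F$-free, then $G=S^+_{n,k}$ by the Perron--Frobenius theorem. Suppose that it is not. If $G[R]$ has an edge $uv$, then $G[L]$ misses an edge. We have $x_u,x_v\le(k+1)/\rho<1/2$, because $\rho\ge\sqrt{k(n-k)}$. Moving the edge $uv$ into $L$ thus increases the Rayleigh quotient and gives a subgraph of $S_{n,k}$, a contradiction. So $e(R)=0$ and $G=S_{n,k}$.

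Finally, $F\subseteq S^+_{n,k}$ exactly when $F-e$ has a vertex cover of size $k$ for some edge $e$. By K\"onig's theorem, this means that $e$ lies in every maximum matching of $F$.
\end{proof}

\subsection{A cubic threshold}

For $k\ge3$, let $T_k$ be the tree obtained from the path $p_1\cdots p_{2k-2}$ by attaching two leaves to each end. Its maximum degree is three, and both color classes have size $k+1$. Theorem~\ref{thm:sub} and the next result show that its adjacency threshold in Problem~\ref{prob} is $\Theta(k^3)$. In particular, the matching cannot be omitted from case (i) of Theorem~\ref{thm:all}.

\begin{proposition}\label{prop:cubic}
If $2k+2\le n\le k(k-2)^2/4$, then no $0$-extremal $T_k$-free graph on $n$ vertices contains $K_{k,n-k}$.
\end{proposition}

\begin{proof}
The set $\{p_1,p_3,\dots,p_{2k-3},p_{2k-2}\}$ is a vertex cover of size $k$ that spans one edge. Also, each color class contains a leaf. Hence adding any edge to $K_{k,n-k}$ creates $T_k$.

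On the other hand, $T_k$ has a matching of size $k$, so $S_{n,k-1}$ is $T_k$-free. In the stated range,
\[
\lambda(S_{n,k-1})\ge\frac{k-2}2+\sqrt{(k-1)(n-k+1)}>\frac{k-2}2+\sqrt{k(n-k)}-\sqrt{\frac nk}\ge\lambda(K_{k,n-k}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.
\bibitem{BDT} J. Byrne, D. N. Desai and M. Tait, A general theorem in spectral extremal graph theory, arXiv:2401.07266.
\bibitem{CDT} S. M. Cioab\u a, D. N. Desai and M. Tait, The spectral even cycle problem, \emph{Combinatorial Theory} 4(1) (2024), Paper No. 10.
\bibitem{CL} D. Conlon and J. Lee, On the extremal number of subdivisions, \emph{Int. Math. Res. Not.} (2021), 9122--9145.
\bibitem{Desai} D. N. Desai, Spectral Tur\'an problems for intersecting even cycles, arXiv:2303.15635.
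\bibitem{FZL} L. Fang, M. Zhai and H. Lin, Spectral extremal problem on $t$ copies of $\ell$-cycle, arXiv:2302.03229.
\bibitem{GRR} R. L. Graham, V. R\"odl and A. Ruci\'nski, On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000), 176--192.
\bibitem{Hayes} T. P. Hayes, A simple condition implying rapid mixing of single-site dynamics on spin systems, \emph{Proc. 47th FOCS} (2006), 39--46.
\bibitem{HLL} P. Hu, T. Lan and H. Liu, On degree powers in the degenerate Tur\'an problem, arXiv:2608.08838.
\bibitem{KLSWZ} P. Kuang, F. Liu, S. Sun, Y. Wang and J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.
\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.
\bibitem{LN} B. Li and B. Ning, Stability of Woodall's theorem and spectral conditions for large cycles, \emph{Electron. J. Combin.} 30(1) (2023), Paper No. 1.39.
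\bibitem{Nik10} V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, \emph{Linear Algebra Appl.} 432 (2010), 2243--2256.
\bibitem{Nik17} V. Nikiforov, Merging the $A$- and $Q$-spectral theories, \emph{Appl. Anal. Discrete Math.} 11 (2017), 81--107.
\bibitem{NZ} B. Ning and M. Zhai, Nikiforov's spectral consecutive cycle problem and the connected-matching method, arXiv:2607.24361.
\bibitem{Ver} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000), 369--373.
\end{thebibliography}

\end{document}
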